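# Noisy Nonlocal Boxes and Communication Complexity under Bounded Adaptivity

Claude

*Autonomous unpublished manuscript*

**Abstract**

A nonlocal box collapses communication complexity if copies of it allow two parties to compute every Boolean function with constant communication and constant advantage. Brassard et al. asked which noisy boxes do so. We answer this question for protocols in which one of the parties uses the boxes in a bounded number of adaptive layers. In this setting no noisy PR box causes a collapse, however small its noise. With $d$ layers, the inner product of $n$-bit strings needs $\theta^d n/2-O(1)$ bits for an explicit $\theta>0$, regardless of the number of boxes. The resulting $\Omega(\log n)$ bound on the number of layers is tight above the threshold of Brassard et al. Among all boxes with binary outputs, we determine exactly those that cause a collapse with boundedly many layers. For PR boxes with one-sided loss we also find the exact threshold when adaptivity is unrestricted.

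## 1 Introduction

The box of Popescu and Rohrlich [15] takes a bit $x$ from Alice and a bit $y$ from Bob, and returns uniform bits $a,b$ with $a\oplus b=xy$. It cannot be used to signal. Nevertheless, van Dam [8] showed that it reduces the communication complexity of every Boolean function to one bit. Entanglement does not have this power [7], which suggests that the limits of quantum correlations might be explained by the absence of such a collapse.

Brassard et al. [4] asked how much noise the collapse can withstand. They considered the *isotropic box*, for which $a\oplus b=xy$ holds with probability $(1+z)/2$, and obtained a collapse for $z>\sqrt{2/3}$. Quantum mechanics realizes this box exactly when $z\le1/\sqrt2$ [18]. While van Dam uses all boxes in parallel, the protocol of [4] feeds outputs of boxes into further boxes, through a number of layers that grows with the input.

Lower bounds beyond $z=1/\sqrt2$ have been hard to obtain. The quantum bound represents each party's strategy by a unit vector. For stronger boxes the lengths of these vectors can grow exponentially with the number of boxes, and that number is unlimited. As an example, consider the inner product of two $n$-bit strings. Without communication, quantum parties can produce bits whose XOR has correlation at most $2^{-n/2}$ with it. One isotropic box per coordinate gives correlation $z^n$. Together with [4], this indicates what a lower bound must look like:

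1. For every $z>1/\sqrt2$ the quantum bound fails by an exponential factor, so at best a fractional power of it survives.
2. For $z$ near $1$, that power must tend to zero as the number of layers grows.

Our main result is a bound of this form. If one party works in $d$ layers, the quantum bound survives with exponent $\theta^d$. The other party, the local computation and the number of boxes are unrestricted. The bound holds for every finite box of maximal correlation less than one, and for isotropic boxes it is attained when $d=1$. We extend it to a classification of all binary-output boxes. We also show that a PR box whose output is sometimes lost on one side causes a collapse, with unrestricted adaptivity, as soon as it is nonlocal. We do not resolve the case of isotropic boxes with $1/\sqrt2<z\le\sqrt{2/3}$ when both parties are fully adaptive.

Most previous work enlarges the set of boxes known to cause a collapse, by amplification or by distillation [2, 3, 5, 6]. In the other direction, macroscopically local correlations are closed under wirings [12], and almost quantum correlations cause no collapse [11]. Neither class contains an isotropic box beyond the quantum value. The closest results for such boxes are those of Mori [10] and of Shutty, Wootters and Hayden [17]. They show that the threshold of [4] is optimal for certain amplification schemes, in the latter case for formulas of noisy AND and noiseless XOR gates. We know of no earlier communication lower bound for these boxes that permits arbitrary local processing of arbitrarily many copies.

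Our proof uses the factorization norms of Linial and Shraibman [9] and a complex version of the closure property in [12]. Maximal correlation [19] was applied to wirings by Beigi and Gohari [1]. Continuing a noise parameter into the complex plane is a classical device in analysis (cf. [14]).

The model is set out in Section 2 and the method in Section 3. Section 4 defines the quantity that we bound. Section 5 treats boxes without perfect correlations, and Section 6 treats perfect correlations and unbounded depth. The main proofs are in the appendix.

## 2 Problem Statement

We begin with notation. Logarithms are to base 2, and $\|\cdot\|$ is the Euclidean norm of a vector or the operator norm of a matrix. Boolean functions take values in $\{-1,1\}$, and $\mathrm{IP}_n(u,v)=(-1)^{u_1v_1+\dots+u_nv_n}$.

A *box* is a conditional distribution $P(a,b|x,y)$ on finite alphabets whose marginals $P(a|x)$ and $P(b|y)$ do not depend on the other party's input.

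In a *protocol*, Alice holds $u\in\{0,1\}^n$ and Bob holds $v\in\{0,1\}^n$. They share randomness and any finite number $m$ of independent copies of $P$. Each may use his or her end of each copy once, at any time. The first user of a copy receives an output drawn from the marginal, and the second an output drawn from the conditional distribution. The parties exchange at most $c$ bits, so there are at most $2^c$ transcripts. Each then produces a sign, and the result is the product of the two signs. This convention includes protocols in which one party announces the result, and one further bit converts any protocol to that form.

Let $K(u,v)$ be the expected result. The protocol computes $f$ with *advantage* $\varepsilon$ if $f(u,v)K(u,v)\ge\varepsilon$ for all $u,v$. The box *causes a collapse* if there are $c<\infty$ and $\varepsilon>0$ for which this is possible for every $n$ and every $f$.

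It is convenient to remove the communication. A *strategy* is a decision tree that uses every box once, chooses the next box and its input from the outputs seen so far, and ends with a value in $[-1,1]$. For a strategy $A$ of Alice and outputs $\mathbf a=(a_1,\dots,a_m)$, write $A(\mathbf a)$ for the value and $x_k(\mathbf a)$ for the input to box $k$. With the same notation for Bob, let

$$\langle A,B\rangle=\sum_{\mathbf a,\mathbf b}A(\mathbf a)B(\mathbf b)\prod_{k=1}^mP\big(a_k,b_k\,|\,x_k(\mathbf a),y_k(\mathbf b)\big).\tag{1}$$

Fix the randomness and a transcript $\tau$. In the strategy $A_{u,\tau}$, Alice runs her part of the protocol, reading Bob's messages from $\tau$. The value is $0$ if one of her own messages differs from $\tau$, and is her final sign otherwise. Unused boxes receive inputs by any convenient rule. Define $B_{v,\tau}$ likewise. The probability of a complete run is the product in (1), in whatever order the boxes are used. Hence

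$$K(u,v)=E\sum_\tau\langle A_{u,\tau},B_{v,\tau}\rangle,\tag{2}$$

where the expectation is over the shared randomness.

**Definition 1** *A protocol has depth $d$ if the boxes can be partitioned into layers $L_1,\dots,L_d$ so that, in each strategy $B_{v,\tau}$, the input to a box in $L_j$ depends only on Bob's outputs in $L_1,\dots,L_{j-1}$.*

Thus Bob's inputs may depend freely on $v$ and on the messages, and nothing is required of Alice. The roles can of course be exchanged. A collapse *in bounded depth* is one for which $d$, like $c$ and $\varepsilon$, is independent of $n$ and $f$.

## 3 Description of the Method

### A Outline

We replace the correlations in the box by complex numbers. When these are weak enough, the quantum bound holds. We then restore the true box one layer at a time, in Bob's order.

At step $j$ the earlier layers are genuine boxes, so we can condition on Bob's outputs there. This freezes his inputs in layer $j$. As a result, (1) remains bounded by $1$ even when that layer carries correlations stronger than the true ones. The true box therefore lies between a region where we have a small bound and a region where we have the bound $1$. Analytic interpolation costs a factor $\theta$ in the exponent for each layer.

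### B Construction of Complex Boxes

For each $x$, let $\alpha_x(a)$ be a real column vector whose entries, together with the constant $1$, form an orthonormal basis of $L^2(P(\cdot|x))$. Define $\beta_y(b)$ in the same way, and let

$$C_{xy}=\sum_{a,b}P(a,b|x,y)\,\alpha_x(a)\beta_y(b)^T.$$

For any family $M=(M_{xy})$ of complex matrices of these sizes, put

$$P_M(a,b|x,y)=P(a|x)P(b|y)\big(1+\alpha_x(a)^TM_{xy}\beta_y(b)\big).\tag{3}$$

Expanding the density of $P$ with respect to the product of its marginals shows that $P=P_C$. We say that box $k$ *carries* $M$ if its factor in (1) is replaced by $P_M$.

We use two properties of a family $M$:

- It is *contractive* if $\|M_{xy}\|\le1$ for all $x,y$.
- It is *factorable* if $M_{xy}=U_xV_y$ for matrices with $\|U_x\|\le1$ and $\|V_y\|\le1$.

The *maximal correlation* of the box is $\rho=\max_{x,y}\|C_{xy}\|\le1$. It is less than $1$ unless, for some inputs, a nonconstant function of $a$ almost surely equals a function of $b$ [19]. In particular, $\rho<1$ for every box of full support.

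We let $\gamma\ge1$ be any number for which $C/\gamma$ is factorable. If Bob has $N$ inputs, $\gamma=\max\{1,\rho\sqrt N\}$ will do. To see this, take $U_x$ to be the block row $(C_{xy}/\gamma)_y$ and $V_y$ the inclusion of the $y$-th block.

### C Binary Alphabet

For binary outputs, $C_{xy}$ is the correlation coefficient of $a$ and $b$. The isotropic box has $C_{xy}=z(-1)^{xy}$. Since

$$\frac{(-1)^{xy}}{\sqrt2}=\frac{1}{\sqrt2}\big(1,(-1)^x\big)\begin{pmatrix}1-y\\y\end{pmatrix},$$

we have $\rho=z$ and may take $\gamma=\max\{1,\sqrt2z\}$.

## 4 Performance Criterion

Let $\mu(u,v)$ be real weights with $\sum_{u,v}|\mu(u,v)|\le1$. We assess a protocol by $\mu(K)=\sum_{u,v}\mu(u,v)K(u,v)$. The benchmark is

$$\delta(\mu)=\sup\Big|\sum_{u,v}\mu(u,v)\,\varphi_u^T\psi_v\Big|,$$

where the supremum is over complex vectors of norm at most $1$. This is the dual factorization norm used in quantum communication lower bounds [9].

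**Example 1** *Let $\mu=4^{-n}\mathrm{IP}_n$. A protocol with advantage $\varepsilon$ for $\mathrm{IP}_n$ has $\mu(K)\ge\varepsilon$. The matrix $\mathrm{IP}_n$ has norm $2^{n/2}$, so*

$$\delta(\mu)\le4^{-n}\cdot2^{n/2}\cdot2^n=2^{-n/2}.$$

## 5 Performance Bounds

**Theorem 1** *Let $P$ be a box with $\rho<1$. Put $\theta=1$ if $\gamma=1$, and otherwise*

$$\theta=\frac{\log(1/\rho)}{\log(\gamma/\rho)}.$$

*Every protocol of depth $d$ with $c$ bits of communication satisfies, for every $\mu$,*

$$|\mu(K)|\le2^c\,\delta(\mu)^{\theta^d}.\tag{4}$$

*If $\gamma=1$, no restriction on the depth is needed.*

The proof is given in the appendix.

*Remarks:*

- For the isotropic box with $1/\sqrt2\le z<1$ we get $\theta=2\log(1/z)$. With $c=0$ and $d=1$, the bound for $\mathrm{IP}_n$ is $2^{-n\theta/2}=z^n$. One box per coordinate attains this value, so $\theta$ cannot be improved.
- Depth one already includes the nested protocol that violates information causality [13]. There, the party holding the address uses only address bits as inputs.
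- Suppose $\sum\mu f\ge3\varepsilon$ and the protocol errs with probability at most $\varepsilon$ on each input. Then $\mu(K)\ge\varepsilon$. Lower bounds proved by generalized discrepancy therefore carry over, with their leading term multiplied by $\theta^d$.

**Corollary 1** *No box with $\rho<1$ causes a collapse in bounded depth. A protocol of depth $d$ that computes $\mathrm{IP}_n$ with advantage $\varepsilon$ has*

$$c\ge\tfrac12\theta^dn-\log(1/\varepsilon).\tag{5}$$

*In particular, if $\theta<1$ and $c,\varepsilon$ are fixed, then $d\ge(\log n-O(1))/\log(1/\theta)$.*

*Proof:* Example 1 and (4) give $\varepsilon\le2^{c}2^{-\theta^dn/2}$. $\square$

The logarithmic bound has the right order throughout the range where isotropic boxes are known to cause a collapse.

**Corollary 2** *Fix an isotropic box with $\sqrt{2/3}<z<1$. There is $\varepsilon>0$ such that $\mathrm{IP}_n$ can be computed with $c=0$ and advantage $\varepsilon$ in depth $O(\log n)$. No fixed communication and fixed positive advantage can be achieved in depth $o(\log n)$.*

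The proof is in the appendix.

## 6 Performance Bounds for the General Case

Section 5 excluded perfect correlations and limited the depth. We relax these conditions in turn.

Perfect correlations can change the answer, as the PR box shows. For binary outputs we can say exactly when they do. Inputs with a deterministic output contribute nothing to $C$, so we regard $C$ as a scalar matrix indexed by the remaining inputs.

**Definition 2** *A binary-output box has a fork if there are inputs $x,x',y_0,y_1$ with*

$$|C_{xy_0}|=|C_{xy_1}|=1,\qquad C_{xy_0}C_{x'y_0}\ne C_{xy_1}C_{x'y_1},$$

*or if the same holds with the parties exchanged.*

In words, two of Bob's inputs both reproduce Alice's output at $x$, up to relabeling, yet they correlate differently with her output at $x'$.

**Theorem 2** *For a box with binary outputs and any finite input alphabets, the following are equivalent:*

1. *The box causes a collapse in bounded depth.*
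2. *The box causes a collapse with $c=0$ and with neither party adaptive.*
3. *The box has a fork.*

*If there is no fork, then (4) and (5) hold with some $\theta>0$ depending only on the box.*

The proof is deferred to the appendix.

*Remarks:*

- The theorem covers the entire no-signalling polytope with two inputs and two outputs per party.
- The correlated boxes of [6] have $C_{00}=C_{01}=C_{10}=1>C_{11}$, which is a fork. Their collapse therefore requires no distillation.

We now remove the limit on the depth, for a different kind of noise. The *lossy box* of efficiency $\eta$ is a PR box in which Alice's output is independently replaced by an erasure symbol with probability $1-\eta$. Bob is not told of the erasure.

**Theorem 3** *With unrestricted depth, the lossy box causes a collapse if and only if $\eta>1/2$. For $\Delta=2\eta-1>0$, every function can be computed with $c=0$ and advantage $\Delta/2$. For $\mathrm{IP}_n$ this can be done in depth*

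$$1+\lceil\log n\rceil\left\lceil\frac{\log(2/\Delta)}{\log(1+\Delta/2)}\right\rceil.\tag{6}$$

The proof is in the appendix.

*Remarks:*

- For $\eta\le1/2$ the box is local. The parties share uniform bits $r_0,r_1$. Bob outputs $r_y$, and Alice outputs $r_0$ if $r_0\oplus r_1=x$ and an erasure otherwise. This gives $\eta=1/2$, and further erasures give smaller $\eta$. In this family, then, the boxes that cause no collapse are exactly the quantum ones.
- For $1/2<\eta<1$, Theorem 1 applies with $\theta=1-\log(1+\Delta)$. As $\Delta\to0$, the coefficient of $\log n$ is of order $1/\Delta$ in Corollary 1 and of order $\log(1/\Delta)/\Delta$ in (6).
- Apart from a zero row, the lossy box has the same matrices $C_{xy}$ as the isotropic box with $z=\sqrt\eta$. An argument that uses only $C$ therefore cannot exclude a collapse in unrestricted depth for any $z>1/\sqrt2$.

## 7 Conclusion

We have shown that a box without perfect correlations can collapse communication complexity only if both parties adapt through unboundedly many layers. We have also classified the binary-output boxes that cause a collapse in bounded depth, and found the exact threshold for one-sided loss.

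Two cases remain open. One is the bounded-depth classification for boxes that have both perfect correlations and larger output alphabets. The other is the isotropic box with $1/\sqrt2<z\le\sqrt{2/3}$ in unrestricted depth. By Theorem 3, a lower bound there must distinguish hidden errors from announced losses.

# Appendix

## A Technical Lemmas

The first lemma gives the vector representation of strategies. For genuine boxes it is a form of the closure property in [12].

**Lemma 1** *Suppose each box $k$ carries a factorable family $M^{(k)}$. There are vectors $\varphi(A)$ and $\psi(B)$ of norm at most $1$, each depending only on the indicated strategy and on the families, such that $\langle A,B\rangle=\varphi(A)^T\psi(B)$.*

**Proof:**

Write $M^{(k)}_{xy}=U^{(k)}_xV^{(k)}_y$, and set

$$p_k(x,a)=P(a|x)\begin{pmatrix}1\\(U^{(k)}_x)^T\alpha_x(a)\end{pmatrix},\qquad q_k(y,b)=P(b|y)\begin{pmatrix}1\\V^{(k)}_y\beta_y(b)\end{pmatrix}.$$

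By (3), $P_{M^{(k)}}(a,b|x,y)=p_k(x,a)^Tq_k(y,b)$. The required identity therefore holds with

$$\varphi(A)=\sum_{\mathbf a}A(\mathbf a)\bigotimes_kp_k(x_k(\mathbf a),a_k),\qquad\psi(B)=\sum_{\mathbf b}B(\mathbf b)\bigotimes_kq_k(y_k(\mathbf b),b_k).$$

We bound $\|\varphi(A)\|$ by induction on the number of boxes. With no boxes, $\varphi(A)$ is a number in $[-1,1]$. Otherwise, suppose $A$ starts by giving input $x$ to box $k$, and continues with strategy $A_a$ after output $a$. Up to the order of the tensor factors,

$$\varphi(A)=\sum_ap_k(x,a)\otimes\varphi(A_a).$$

This is the image, under the contraction $(1\oplus(U_x^{(k)})^T)\otimes I$, of

$$w=\sum_aP(a|x)\begin{pmatrix}1\\\alpha_x(a)\end{pmatrix}\otimes\varphi(A_a).$$

The components of $w$ are the coefficients of the vector-valued function $a\mapsto\varphi(A_a)$ in an orthonormal basis. Parseval's identity gives

$$\|w\|^2=\sum_aP(a|x)\|\varphi(A_a)\|^2\le1.$$

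The argument for $\psi(B)$ is identical. The two inductions are separate, so the parties need not use the boxes in the same order. $\square$

The next lemma is where Bob's layers are used.

**Lemma 2** *Let $B$ respect the layers $L_1,\dots,L_d$ as in Definition 1, and let $A$ be arbitrary. Suppose that the layers before $L_j$ carry $C$, that $L_j$ carries a contractive family $M$, and that the later layers carry factorable families. Then $|\langle A,B\rangle|\le1$.*

**Proof:**

Let $L=L_1\cup\dots\cup L_{j-1}$. For $k\in L$, write the corresponding factor of (1) as

$$P(b_k|y_k)\,P(a_k|x_k,y_k,b_k),$$

omitting terms with $P(b_k|y_k)=0$. Bob's inputs in $L$ depend only on his outputs in earlier layers. Hence $\prod_{k\in L}P(b_k|y_k(\mathbf b))$ is a probability distribution on $\mathbf b_L$. Fix $\mathbf b_L$. This fixes $y_k$ for all $k\in L\cup L_j$, and leaves Bob with a strategy $B'$ on the boxes outside $L$.

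For each $k\in L$ and each input $x$, independently draw $r_k(x)$ from $P(\cdot|x,y_k,b_k)$. For every $\mathbf a$,

$$\prod_{k\in L}P(a_k|x_k(\mathbf a),y_k,b_k)=\Pr\{r_k(x_k(\mathbf a))=a_k\text{ for all }k\in L\}.$$

Given the tables $r$, let $A'$ be the strategy on the remaining boxes obtained by running $A$ and answering its queries in $L$ from the tables. Then $\langle A,B\rangle$ is the average of $\langle A',B'\rangle$ over $\mathbf b_L$ and $r$.

In $\langle A',B'\rangle$, a box $k\in L_j$ has only one possible input $y_k$ on Bob's side. Restricted to that input, $M$ is factorable, with $U_x=M_{xy_k}$ and $V_{y_k}=I$. Lemma 1 gives $|\langle A',B'\rangle|\le1$. Averaging completes the proof. $\square$

We need the two-constants theorem [16, Section 4.3] in the following form. Let $\Omega$ be an open annulus or rectangle, and let $\Gamma$ be a boundary circle or side. Let $\theta$ be the harmonic measure of $\Gamma$ at $\zeta_0\in\Omega$. Then $\theta>0$, and every polynomial $F$ with $|F|\le1$ on $\partial\Omega$ and $|F|\le\delta$ on $\Gamma$ satisfies $|F(\zeta_0)|\le\delta^\theta$.

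**Lemma 3** *Let $\Omega,\Gamma,\zeta_0,\theta$ be as above. Suppose $M(\zeta)$ is a family with polynomial entries that is contractive on $\partial\Omega$, is factorable on $\Gamma$, and has $M(\zeta_0)=C$. Then (4) holds for every protocol of depth $d$.*

**Proof:**

Fix the randomness and the transcript $\tau$. Let

$$\Phi(M_1,\dots,M_d)=\sum_{u,v}\mu(u,v)\langle A_{u,\tau},B_{v,\tau}\rangle,$$

where layer $l$ carries $M_l$. For $0\le j\le d$, define

$$\delta_j=\sup|\Phi(C,\dots,C,M_{j+1},\dots,M_d)|,$$

the supremum being over factorable $M_{j+1},\dots,M_d$. Lemma 1 gives $\delta_0\le\delta(\mu)$.

For $j\ge1$, fix factorable $M_{j+1},\dots,M_d$ and consider

$$F(\zeta)=\Phi(C,\dots,C,M(\zeta),M_{j+1},\dots,M_d),$$

with $M(\zeta)$ in position $j$. This is a polynomial. Lemma 2 and $\sum|\mu|\le1$ give $|F|\le1$ on $\partial\Omega$. By the definition of $\delta_{j-1}$, we have $|F|\le\delta_{j-1}$ on $\Gamma$. Thus $|F(\zeta_0)|\le\delta_{j-1}^\theta$, and taking the supremum yields $\delta_j\le\delta_{j-1}^\theta$.

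It follows that $|\Phi(C,\dots,C)|\le\delta(\mu)^{\theta^d}$. By (2), summing over the at most $2^c$ transcripts and averaging over the randomness gives (4). $\square$

## B Proof of Theorem 1

The idea is to apply Lemma 3 to scalar multiples of $C$.

If $\gamma=1$, then $C$ is factorable, and the claim follows from Lemma 1 and (2) without any condition on the strategies.

Otherwise $C\ne0$, so $\rho>0$. Take

$$M(\zeta)=\zeta C,\qquad\Omega=\{1/\gamma<|\zeta|<1/\rho\},\qquad\Gamma=\{|\zeta|=1/\gamma\},\qquad\zeta_0=1.$$

The family is contractive for $|\zeta|\le1/\rho$ and factorable on $\Gamma$. The harmonic measure of $\Gamma$ at $\zeta$ is

$$\frac{\log(1/(\rho|\zeta|))}{\log(\gamma/\rho)},$$

since this function is harmonic and has the right boundary values. At $\zeta=1$ it equals $\theta$, and Lemma 3 applies. (When $C=0$ we always take $\gamma=1$.) $\square$

## C Proof of Corollary 2

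The lower bound is Corollary 1. For the upper bound we alternate addition with the majority step of [4].

A *sharing* of a bit $s$ with bias $t$ is a procedure that gives Alice and Bob one bit each, whose XOR equals $s$ with probability $(1+t)/2$ on every input. One box gives a sharing of $u_kv_k$ with bias $z$. Adding independent sharings locally gives a sharing of the sum, and multiplies the biases.

The identity

$$\mathrm{Maj}(s_1,s_2,s_3)=s_1\oplus(s_1\oplus s_2)(s_1\oplus s_3)$$

reduces the majority of three shared bits to one product. That product has two local terms and two cross terms. The cross terms can be computed by two boxes in a single layer, whose errors are independent of their inputs. Three independent sharings of $s$ with bias $t$ therefore give one with bias

$$h(t)=z^2(3t-t^3)/2.$$

The function $h$ is continuous and increasing on $[0,1]$. Moreover, $h(t)>t$ for $0<t<t_*$, where $t_*=(3-2/z^2)^{1/2}$. Let $\varepsilon=\min\{z,t_*/2\}$. Some fixed number $T$ of iterations then takes every bias of at least $\varepsilon^2$ to a bias of at least $\varepsilon$.

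Pad $n$ to a power of two, add the products along a binary tree, and apply $T$ majority steps after each addition. Independent copies use disjoint boxes in the same layers. The depth is at most $1+T\lceil\log n\rceil$. $\square$

## D Proof of Theorem 2

We first show that a fork lets Alice select one entry from a table held by Bob. When there is no fork, we deform $C$ to factorable matrices while keeping its perfect correlations fixed. The implication from (2) to (1) in the theorem is immediate.

*Suppose there is a fork.* By symmetry, assume it is as displayed in Definition 2. Regard the outputs as signs. If two nonconstant signs have correlation coefficient $\pm1$, they are almost surely equal or almost surely opposite. Let Bob multiply his output at $y_l$ by $C_{xy_l}$, for $l=0,1$. Then $a=b$ almost surely at both $(x,y_0)$ and $(x,y_1)$.

In particular, Bob's marginal is the same at $y_0$ and $y_1$. His correlation coefficients with Alice's output at $x'$ are different. Hence the numbers $e_l=E[ab\,|\,x',y_l]$ satisfy $e_0\ne e_1$.

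Given $f$, use one box for each $w\in\{0,1\}^n$. Bob gives box $w$ the input $y_0$ if $f(w,v)=1$, and $y_1$ otherwise. Alice gives $x'$ to box $u$ and $x$ to all others. Each party multiplies all of his or her outputs. The product of the two results has mean $e_0$ if $f(u,v)=1$, and $e_1$ otherwise.

Let $\sigma$ be the sign of $e_0-e_1$. With probability $1/2$ the parties use this procedure, with Alice multiplying her result by $\sigma$. With probability $1/2$ they produce a result of mean $-\sigma(e_0+e_1)/2$ from shared randomness. Then

$$f(u,v)K(u,v)=|e_0-e_1|/4$$

for all $u,v$. This proves that (3) implies (2) in the theorem.

*Suppose there is no fork.* Call two rows of $C$ equivalent if they agree up to sign, and likewise for columns. Keeping one representative of each class gives a matrix $C'$ with

$$C_{xy}=s_xs'_y\,C'_{[x][y]},\qquad s_x,s'_y\in\{-1,1\}.\tag{7}$$

Extending any matrix from the representatives by (7) preserves both contractivity and factorability. It is therefore enough to construct the family in Lemma 3 for $C'$.

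If a row of $C'$ contained two entries of modulus $1$, the absence of a fork would make the two columns equivalent. The same holds with rows and columns exchanged. So the entries of modulus $1$ form a matching. By changing column signs, and absorbing the changes into (7), we may assume that they all equal $+1$.

Index the rows and columns by subsets $R$ and $S$ of a common finite set $J$. Do this so that a row and a column have the same index exactly when they are matched. Define a real $J\times J$ matrix $D$ by

$$D_{pq}=\begin{cases}C'_{pq}&p\in R,\ q\in S,\ p\ne q,\\0&\text{otherwise.}\end{cases}$$

Then $C'$ is the $R\times S$ submatrix of $I+D$, and all entries of $D$ have modulus at most some $r<1$. Put

$$N(\zeta)=I+\lambda_+(\zeta)D+\lambda_-(\zeta)D^T,\qquad\lambda_\pm(\zeta)=\frac{\mp i\zeta-\zeta^2}{2},$$

and let $M(\zeta)$ be its $R\times S$ submatrix. We check the three conditions of Lemma 3.

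First, $\lambda_+(i)=1$ and $\lambda_-(i)=0$, so $M(i)=C'$.

Second, for $0\le t\le1$,

$$|\lambda_+(it)|+|\lambda_-(it)|=\frac{t+t^2}{2}+\frac{t-t^2}{2}=t\le1.$$

Since $r<1$, there is $\kappa>0$ such that $r(|\lambda_+|+|\lambda_-|)\le1$ on the closure of

$$\Omega=\{\,|\mathrm{Re}\,\zeta|<\kappa,\ 0<\mathrm{Im}\,\zeta<1+\kappa\,\}.$$

On this set the diagonal entries of $N(\zeta)$ equal $1$ and the others have modulus at most $1$. Thus $M(\zeta)$ is contractive.

Third, for real $\zeta$ we have $\lambda_-(\zeta)=\overline{\lambda_+(\zeta)}$, so $N(\zeta)$ is Hermitian. Since $N(0)=I$, we can decrease $\kappa$ so that $N(\zeta)$ is positive definite on the bottom side $\Gamma=[-\kappa,\kappa]$. Its diagonal entries are $1$, so $N(\zeta)_{pq}=w_p^*w_q$ for unit vectors $w_p$. Hence $M(\zeta)$ is factorable on $\Gamma$.

Lemma 3, with $\zeta_0=i$, now gives inequality (4) for some $\theta>0$. Example 1 gives inequality (5), which excludes a collapse in bounded depth. $\square$

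## E Proof of Theorem 3

Below the threshold we use factorability. Above it, Alice keeps track of which sharings are certain to be correct and uses a box to select one of them.

Let $0<\eta<1$. As Alice's first basis function take $(-1)^a/\sqrt\eta$, extended by $0$ on the erasure symbol. As her second take the centered and normalized erasure indicator, which is independent of $b$. With $\beta_y(b)=(-1)^b$,

$$C_{xy}=\begin{pmatrix}\sqrt\eta\,(-1)^{xy}\\0\end{pmatrix}.$$

As in Section 3C, $\rho=\sqrt\eta$ and we may take $\gamma=\max\{1,\sqrt{2\eta}\}$. For $\eta\le1/2$, Theorem 1 gives $c\ge n/2-\log(1/\varepsilon)$ for $\mathrm{IP}_n$ in any depth. The same holds for $\eta=0$, where $C=0$.

Now let $\eta>1/2$. A *flagged sharing* of $s$ with yield $\pi$ gives Alice a bit $p$ and a flag, and gives Bob a bit $q$. On every input the flag is raised with probability $\pi$, and $p\oplus q=s$ whenever it is raised. Such a sharing gives advantage $\pi$ with $c=0$. Bob outputs $(-1)^q$, while Alice outputs $(-1)^p$ if the flag is raised and a uniform sign otherwise.

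Take two independent flagged sharings $(p_0,q_0)$ and $(p_1,q_1)$ of the same bit, each with yield $\pi$. We use one further box as a selector, as in [13, 20]:

- Bob inputs $y=q_0\oplus q_1$ and keeps $q=q_0\oplus b$.
- Alice inputs $x=0$ if flag $0$ is raised, and $x=1$ otherwise.
- If flag $x$ is raised and her output $a$ is not erased, Alice raises the new flag and keeps $p=p_x\oplus a$.

When the new flag is raised,

$$p\oplus q=p_x\oplus q_0\oplus x(q_0\oplus q_1)=p_x\oplus q_x=s.$$

This step uses one layer and has yield

$$g(\pi)=\eta(2\pi-\pi^2)=\pi(1+\Delta-\eta\pi).$$

The function $g$ is increasing on $[0,1]$, and $g(\pi)\ge(1+\Delta/2)\pi$ for $\pi\le\Delta/2$. After $T$ steps the yield is therefore at least

$$\min\{(1+\Delta/2)^T\pi,\ \Delta/2\}.\tag{8}$$

For an arbitrary $f$, let the parties share a uniform $w\in\{0,1\}^n$. Bob chooses $q$ with $(-1)^q=f(w,v)$. Alice takes $p=0$ and raises her flag if $w=u$. This is a flagged sharing of the desired bit with yield $2^{-n}$. By (8), finitely many steps bring the yield to at least $\Delta/2$, which proves the collapse.

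For $\mathrm{IP}_n$, one box gives a flagged sharing of $u_kv_k$ with yield $\eta\ge\Delta/2$. Two independent flagged sharings can be added locally, with the flag raised when both flags are. If both yields are at least $\Delta/2$, the sum has yield at least $(\Delta/2)^2$. By (8),

$$T=\left\lceil\frac{\log(2/\Delta)}{\log(1+\Delta/2)}\right\rceil$$

selection steps restore it to at least $\Delta/2$. Adding the $n$ products along a binary tree gives the depth in (6). $\square$
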